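\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Set}[1]{\left\{\, #1 \,\right\}}
\newcommand{\Span}[1]{\langle\, #1 \,\rangle}
\newcommand{\Order}[1]{\lvert #1 \rvert}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}


\title[The groups of IDEA and GOST]
{The round functions of IDEA and of GOST generate the alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The round functions of a half-size model of the cipher IDEA have been
known since 1993 to generate the alternating group. We use the
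O'Nan-Scott theorem to prove the conjecture that the same is true of
IDEA itself. The conclusion survives when the multiplication-addition
structure is replaced by any fixed permutation other than a
translation. We also obtain the alternating group for GOST, with
arbitrary bijective S-boxes; this was known for an extension of GOST
with additional keys.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

The block cipher IDEA was introduced by Lai, Massey and
Murphy~\cite{LMM} together with the theory of Markov ciphers (see
also~\cite{Lai}). In this theory the subkeys are independent, and the
difference of two messages evolves from round to round as a Markov
chain. If the chain is irreducible and aperiodic, the probabilities of
all differentials tend to the uniform value as the number of rounds
grows. For IDEA the chain has $2^{64}-1$ states, too many for this
hypothesis to be checked by inspection.

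In 1993 Hornauer, Stephan and Wernsdorf~\cite{HSW} showed that the
hypothesis holds whenever the round functions generate the alternating
or the symmetric group. The group generated by a cipher had been
studied earlier in~\cite{CG,KRS}, and Paterson~\cite{Pat} later showed
that an imprimitive group can conceal a trapdoor. The round functions
are known to generate the alternating group for DES~\cite{WDES},
AES~\cite{WAES} and KASUMI~\cite{SW}. For IDEA, this was proved
in~\cite{HSW} for the reduced model IDEA(32), which has $32$-bit
blocks. It has been conjectured for the real, $64$-bit cipher
(see~\cite{WIDEA}), and to our knowledge has remained open. (The
primitivity reduction of~\cite{AC} for Lai-Massey schemes concerns a
group containing the translations of a vector space, and does not cover
the key operations of IDEA.)

We prove the conjecture here, in a stronger form. The keyed
multiplication-addition structure at the centre of a round may be
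replaced by a single, arbitrary permutation. The group is then always
primitive, and it is the alternating group unless that permutation is
the XOR with a constant. We also show that the encryption functions of
IDEA with independent subkeys, output transformation included, generate
the alternating group.

The method is the one that Caranti, Dalla Volta and Sala~\cite{CDS}
devised for AES. The keys provide an abelian regular subgroup, so that
blocks are cosets of subgroups, and can be excluded by looking at
differences. The O'Nan-Scott theorem then leaves a short list of cases.
For IDEA the regular subgroup is a product of four cyclic groups, two
of which are multiplicative groups of a prime field, while the rest of
the round is written in terms of XOR. What we need about the
interaction of these operations comes down to the fact that the
Legendre symbol has no constant derivative with respect to XOR.

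Aragona, Caranti and Sala~\cite{ACS} applied the method to an extension
of the Russian standard GOST~\cite{GOST}, in which further key
additions are inserted so as to have a regular subgroup. In the last
section we show that these are not needed: the round functions of GOST
itself generate the alternating group.

No machine computation is involved. The proofs depend on the
classification of the finite simple groups, through
Theorem~\ref{th:ONS}. As in~\cite{HSW,CDS,ACS}, the key schedule is left
out of account, and we make no claim about the security of any given
number of rounds.

\section{Preliminaries}\label{sec:prelim}

Let $w=16$ for IDEA, and $w=8$ for IDEA(32). Put $N=2^{w}$ and $h=N/2$,
and note that $N+1$ is a prime. A \emph{word} is an element of
$W=\Set{0,1,\dots,N-1}$. We write $\oplus$ and $\wedge$ for bitwise XOR
and AND, $\overline{x}=N-1-x$ for the bitwise complement, and
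$\boxplus$, $\boxminus$ for addition and subtraction modulo $N$. Thus
$x\boxplus h=x\oplus h$. The operation $\odot$ is multiplication modulo
$N+1$, \emph{where the word $0$ stands for $N\equiv-1$}. The group
$(W,\odot)$ is cyclic of order $N$. Its involution is the word $0$, and
$0\odot x=1\boxminus x$.

The message space is $V=W^{4}$, which we regard as an abelian group
under
\begin{equation*}
  x*y=(x_{1}\odot y_{1},\ x_{2}\boxplus y_{2},\
       x_{3}\boxplus y_{3},\ x_{4}\odot y_{4}).
\end{equation*}
Its identity is $(1,0,0,1)$. Subgroups, cosets and inverses in $V$
always refer to $*$. The maps $\sigma_{k}:x\mapsto x*k$, for $k\in V$,
form an abelian regular subgroup $T$ of $\Sym(V)$. Permutations of a
message space act on the right.

Let $\omega(x)=(x_{1}\oplus x_{3},\,x_{2}\oplus x_{4})$. A \emph{core}
is any permutation
\begin{equation*}
  F:(p,q)\mapsto(F_{1}(p,q),F_{2}(p,q))
\end{equation*}
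of $W^{2}$. Given a core, define
\begin{align*}
  x\iota&=x\oplus(a,b,a,b),\quad\text{where $(a,b)=F(\omega(x))$},\\
  x\pi&=(x_{1},x_{3},x_{2},x_{4}).
\end{align*}
Since $\omega(x\iota)=\omega(x)$, the map $\iota$ is an involution. So
is $\pi$, which is also an automorphism of $V$. Put $\rho=\iota\pi$.
The \emph{round functions with core $F$} are the $\sigma_{k}\rho$, for
$k\in V$, and they generate the group
\begin{equation*}
  G=G_{F}=\Span{T,\rho}.
\end{equation*}

A round of IDEA~\cite{LMM,Lai} has six subkeys. The first four make up
$k$, and the other two select the multiplication-addition structure
\begin{equation}\label{eq:MA}
  F_{1}(p,q)=(q\boxplus s)\odot k_{6},\quad
  F_{2}(p,q)=s\boxplus F_{1}(p,q),\quad
  \text{where $s=p\odot k_{5}$}.
\end{equation}
This is a core, as its value determines in turn $s$, $p$ and $q$.

\begin{theorem}\label{th:prim}
For every core $F$, the group $G_{F}$ is primitive on $V$.
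\end{theorem}

Call $F$ a \emph{translation} if
$F(p,q)=(p\oplus c_{1},q\oplus c_{2})$ for two constants $c_{1},c_{2}$.
The core~\eqref{eq:MA} is never a translation, because $F_{1}$ depends
on $q$. Our main result is the following.

\begin{theorem}\label{th:main}
We have $G_{F}=\Alt(V)$ if and only if $F$ is not a translation.

In particular, the round functions of IDEA generate $\Alt(V)$, and they
do so even if $k_{5}$ and $k_{6}$ are given arbitrary fixed values.
\end{theorem}

One direction is immediate. If $F$ is a translation, then
$x\iota=(x_{3}\oplus c_{1},x_{4}\oplus c_{2},x_{1}\oplus c_{1},
x_{2}\oplus c_{2})$, and $G\le\Sym(W)\wr\Sym(4)$.

We also have $G\le\Alt(V)$ for every core. Indeed, $\sigma_{k}$ is a
product of permutations that act on a single coordinate, and in such a
permutation every cycle is repeated $N^{3}$ times. The involutions
$\iota$ and $\pi$ consist of $(N^{4}-N^{2})/2$ and $(N^{4}-N^{3})/2$
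transpositions, and both numbers are even.

An encryption function of IDEA consists of $\ell=8$ round functions,
followed by an \emph{output transformation} $\pi\sigma_{k}$, with
$k\in V$.

\begin{theorem}\label{th:enc}
For every $\ell\ge2$, the encryption functions of $\ell$-round IDEA
with independent subkeys generate $\Alt(V)$.
\end{theorem}

To describe GOST, let $n=\delta m$ and $X=\Set{0,\dots,2^{n}-1}$. Number
the bits of an element of $X$ from $0$, the least significant, to
$n-1$, and split them into $\delta$ \emph{bricks} of $m$ consecutive
bits. Let $\Phi:X\to X$ apply an S-box to each brick (the S-boxes may
differ), and then move each bit $i$ to position $i+t \pmod n$. The round
functions are the permutations
\begin{equation*}
  R_{k}:(x,y)\mapsto(y,\ x\oplus\Phi(y\boxplus k)),\qquad k\in X,
\end{equation*}
of $X^{2}$, where here $\boxplus$ is addition modulo $2^{n}$. GOST has
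$\delta=8$, $m=4$ and $t=11$.

\begin{theorem}\label{th:gost}
Suppose $\delta\ge3$, $m\ge2$ and $m\le t\le n-m$, and that the S-boxes
are bijective. Then the $R_{k}$ generate $\Alt(X^{2})$.
\end{theorem}

The following consequence is obtained as in~\cite{HSW,CDS}.

\begin{corollary}\label{cor}
Consider IDEA, or a cipher as in Theorem~\ref{th:gost}. For every
$\ell\ge1$, the products of $\ell$ round functions generate the
alternating group. If the subkeys are independent and uniform, the
distribution of the product tends to the uniform one on this group as
$\ell\to\infty$.

In particular, the Markov chain of differences of IDEA is irreducible
and aperiodic.
\end{corollary}

\section{Primitivity}\label{sec:prim}

This section is devoted to Theorem~\ref{th:prim}. We start by comparing
$\odot$ with $\oplus$. As $1\boxminus x=\overline{x\boxminus2}$, we have
\begin{equation*}
  0\odot x=x\oplus\theta(x),\quad\text{where }
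  \theta(x)=\overline{x\oplus(x\boxminus2)}.
\end{equation*}
Hence $\theta(x)$ is always odd. If $b$ is the least power of two other
than $1$ in the binary expansion of $x\ge2$, then
\begin{equation}\label{eq:theta}
  \theta(x)=\overline{2b-2}.
\end{equation}

Let $\chi:(W,\odot)\to\Set{1,-1}$ be the Legendre symbol modulo $N+1$.
This prime is congruent to $1$ modulo $8$ and to $2$ modulo $15$. So
$-1$ and $2$ are squares, while $3$ and $5$ are not, by quadratic
reciprocity. In particular $\chi(1\boxminus x)=\chi(x)$.

\begin{lemma}\label{lem:chi}
If $a\ne0$, then $x\mapsto\chi(x)\chi(x\oplus a)$ is not constant on $W$.
\end{lemma}

\begin{proof}
Let $\chi(x\oplus a)=\varepsilon\chi(x)$ for all $x$. Suppose first that
the binary expansion of $a$ contains a power of two $b$ with
$2\le b\le N/8$, and choose the least one. Put $x=4b\oplus a$.
By~\eqref{eq:theta},
\begin{equation*}
  (1\boxminus x)\oplus a=4b\oplus\overline{2b-2}
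  =\overline{6b-2}=1\boxminus6b.
\end{equation*}
Therefore
$-1=\chi(6b)=\varepsilon\chi(1\boxminus x)=\varepsilon\chi(x)
=\chi(4b)=1$, which is absurd.

So $a$ is one of the eight words spanned under $\oplus$ by $1$, $j$ and
$2j$, where $j=N/4$, and $x\mapsto x\oplus a$ permutes these words. They
are the $ij+s$ with $0\le i\le3$ and $s\in\Set{0,1}$. Since
$ij+s\equiv(4s-i)/4\pmod{N+1}$, and $\chi(0)=1$, exactly two of them are
nonsquares, namely $3j$ and $j+1$. It follows that $\varepsilon=1$ and
$a=3j\oplus(j+1)=h+1$. But then $2$ is a square, and
$2\oplus a=h+3\equiv5/2$ is not.
\end{proof}

For subgroups $U,U'$ of $V$, write $U\to U'$ if $\iota$ maps every
coset of $U$ into a coset of $U'$. Write $U\leftrightarrow U'$ if also
$U'\to U$. As $\iota$ is an involution, the latter says that $\iota$
maps the cosets of $U$ onto those of $U'$. If $U_{1}\to U_{1}'$ and
$U_{2}\to U_{2}'$, then clearly
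\begin{equation}\label{eq:lattice}
  U_{1}\cap U_{2}\to U_{1}'\cap U_{2}'
  \quad\text{and}\quad
  U_{1}U_{2}\to U_{1}'U_{2}'.
\end{equation}

Let $M_{1}$ and $M_{4}$ be the first and the last direct factor of $V$.
Their involutions are $(0,0,0,1)$ and $(1,0,0,0)$ respectively. The
endomorphism $\varphi:v\mapsto v*(v\pi)^{-1}$ of $V$ has kernel and
image
\begin{equation*}
  C=\Set{v:v_{2}=v_{3}},\qquad
  Z=\Set{(1,d,0\boxminus d,1):d\in W}.
\end{equation*}
Here $\Order{C}=N^{3}$, and $Z$ is cyclic, with involution
$\eta=(1,h,h,1)$. Thus \emph{a $\pi$-invariant subgroup that is not
contained in $C$ contains $\eta$}.

Reversing the order of the four coordinates is an automorphism of $V$
which commutes with $\pi$, preserves $C$ and $Z$, and exchanges $M_{1}$
and $M_{4}$. It replaces $F$ by the core
$(p,q)\mapsto(F_{2}(q,p),F_{1}(q,p))$. This is what we mean when we
argue \emph{by symmetry}.

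For $x,u\in V$ we will use throughout the notation
\begin{equation*}
  y=x\iota,\qquad y'=(x*u)\iota,\qquad
  (\alpha,\beta)=F(\omega(x))\oplus F(\omega(x*u)).
\end{equation*}
Then $y\oplus y'=x\oplus(x*u)\oplus(\alpha,\beta,\alpha,\beta)$, and
$(\alpha,\beta)\ne(0,0)$ whenever $\omega(x*u)\ne\omega(x)$. The relation
$U\to U'$ says that $y'*y^{-1}\in U'$ for all $x\in V$ and $u\in U$. From
the integer identity $(z\oplus a)-z=a-2(z\wedge a)$ we get, modulo $N$,
\begin{equation}\label{eq:diff}
  \begin{aligned}
  y_{2}'-y_{2}&\equiv u_{2}+\beta-2(y_{2}\wedge\beta)
    &&\text{if $u_{2}\in\Set{0,h}$},\\
  y_{3}'-y_{3}&\equiv u_{3}+\alpha-2(y_{3}\wedge\alpha)
    &&\text{if $u_{3}\in\Set{0,h}$}.
  \end{aligned}
\end{equation}

\begin{lemma}\label{lem:M}
Let $U\to U'$ and $u\in U$.
\begin{enumerate}
\item If $u_{1}=1$, $u_{3}\in\Set{0,h}$, and $\alpha\ne0$ for some $x$,
  then $M_{1}\le U'$.
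\item If $u_{4}=1$, $u_{2}\in\Set{0,h}$, and $\beta\ne0$ for some $x$,
  then $M_{4}\le U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to prove (1). Let $\omega(x)=(p,q)$. If we XOR
$x$ with $(d,0,d,0)$, then $x*u$ is XORed with the same vector. So
$\omega(x)$, $\omega(x*u)$, $\alpha$ and $\beta$ do not change, nor do
the second and fourth coordinates of $y$ and $y'$, whereas $z=y_{1}$
runs through $W$, and $y_{3}=z\oplus p$. By~\eqref{eq:diff}, there are
constants $c_{2},c_{3},c_{4}$ such that $U'$ contains
\begin{equation}\label{eq:g}
  g(z)=\bigl((z\oplus\alpha)\odot z^{-1},\ c_{2},\
  c_{3}\boxminus2((z\oplus p)\wedge\alpha),\ c_{4}\bigr)
\end{equation}
for all $z\in W$.

Assume $M_{1}\not\le U'$. Then some complex character of $V$ is trivial
on $U'$ but not on $M_{1}$. As $M_{1}$ is a cyclic $2$-group, a suitable
power $\psi$ of this character restricts to $\chi$ on $M_{1}$. Let $b$
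be the largest power of two dividing $\alpha$, and put
$\xi=\psi(1,0,1,1)^{2b}$. The equation $\psi(g(z))=1$ reads
\begin{equation*}
  \chi(z)\chi(z\oplus\alpha)=\kappa\,\xi^{((z\oplus p)\wedge\alpha)/b},
\end{equation*}
for a constant $\kappa$. Taking $z=p$ and $z=p\oplus b$, we find
$\xi=\pm1$. The left-hand side has the same value at $p$ and at
$p\oplus\alpha$, so $\xi^{\alpha/b}=1$. Since $\alpha/b$ is odd, $\xi=1$,
against Lemma~\ref{lem:chi}.
\end{proof}

\begin{lemma}\label{lem:abc}
Let $U\to U'$.
\begin{enumerate}
\item\label{it:a} If $\eta\in U$, then $U'$ contains $M_{1}$ or $M_{4}$.
  If moreover $F_{2}(p,q)$ does not depend on $p$, then $M_{4}\le U'$.
\item\label{it:b} If $M_{1}\le U$ and $F_{2}(p,q)$ depends on $p$, then
  $M_{4}\le U'$.
\item\label{it:c} If $U$ and $U'$ both contain $M_{1}M_{4}$, then $U'=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both parts of Lemma~\ref{lem:M} are available for $u=\eta$, and
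$\omega(x*\eta)=\omega(x)\oplus(h,h)$, so that $(\alpha,\beta)\ne(0,0)$.
If $F_{2}$ is a function of $q$ alone, this function is onto $W$, hence
injective, and $\beta\ne0$.

(2) Let $F_{2}(p,q)\ne F_{2}(p',q)$. Take $x=(p,0,0,q)$, and $u\in M_{1}$
such that $x*u=(p',0,0,q)$. Then $\beta\ne0$, and Lemma~\ref{lem:M}
applies.

(3) The images under $\iota$ of the elements $(p,0,0,q)\in U$ lie in a
single coset of $U'$. Their two middle coordinates are $F_{2}(p,q)$ and
$F_{1}(p,q)$, and so run through $W^{2}$. As $M_{1}M_{4}\le U'$, that
coset is $V$.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $U\to U'$, with $U'\le C$, and let $u\in U$ be an involution. Then
$u_{1}=u_{4}$. If $u_{1}=u_{4}=0$, then $U'$ meets $M_{1}$ or $M_{4}$
nontrivially.
\end{lemma}

\begin{proof}
We have $u_{1},u_{4}\in\Set{0,1}$ and $u_{2},u_{3}\in\Set{0,h}$. Since
$U'\le C$, the two differences in~\eqref{eq:diff} agree for every $x$.

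Suppose $u_{1}\ne u_{4}$; by symmetry, $u_{1}=0$ and $u_{4}=1$. XORing
$x$ with $(0,d,0,d)$ leaves $\alpha$, $\beta$ and $y_{3}$ unchanged, and
makes $y_{2}$ arbitrary. Hence $2\beta\equiv0\pmod N$, that is,
$\beta\in\Set{0,h}$. The common difference is then
$u_{2}\oplus\beta\in\Set{0,h}$, which gives
$\alpha=\beta\oplus u_{2}\oplus u_{3}$. Thus $(\alpha,\beta)$ takes at
most two values as $x$ ranges over $V$. Now let $x=(b,0,b,0)$, for
$b=2,4,8$. Then $\omega(x)=(0,0)$, while
$\omega(x*u)=(\theta(b)\oplus u_{3},u_{2})$ takes three distinct values
by~\eqref{eq:theta}. This is impossible, as $F$ is injective.

Now let $u_{1}=u_{4}=0$, and suppose $U'\cap M_{1}=U'\cap M_{4}=1$. Let
$F(p,q)=(0,0)$, and consider the two fixed points
\begin{equation*}
  x=(2,\ 2\oplus q,\ 2\oplus p,\ 2),\qquad
  \tilde x=x\oplus(1,0,1,0)
\end{equation*}
of $\iota$. As $\theta(3)=\theta(2)$, we have
$\tilde x*u=(x*u)\oplus(1,0,1,0)$, so $x$ and $\tilde x$ yield the same
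pair $(\alpha,\beta)$. As $\theta(2)$ is odd, $\omega(x*u)\ne\omega(x)$,
and by symmetry we may assume $\alpha\ne0$.

The elements $v=(x*u)\iota*x^{-1}$ and
$\tilde v=(\tilde x*u)\iota*\tilde x^{-1}$ of $U'$ have the same second
and fourth coordinates. Since they lie in $C$, they have the same third
coordinate as well, and $U'\cap M_{1}=1$ forces $v=\tilde v$.
By~\eqref{eq:diff}, the equality $v_{3}=\tilde v_{3}$ shows that $\alpha$
is even. The first coordinates of $(x*u)\iota$ and $(\tilde x*u)\iota$
are therefore the odd word $s=(N-1)\oplus\alpha$ and the word $s-1$.
From $v_{1}=\tilde v_{1}$ we obtain
\begin{equation*}
  3\odot s=2\odot(s-1).
\end{equation*}
For $s=1$ this says $3\equiv-2\pmod{N+1}$, which is false. For $s>1$ it
says $s\equiv-2\pmod{N+1}$, so $s=N-1$ and $\alpha=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop}
If $U\ne1$, $U\pi=U$ and $U\to U$, then $U=V$.
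\end{proposition}

\begin{proof}
We claim that $\eta\in U$. For this we may assume $U\le C$. The first
part of Lemma~\ref{lem:inv} shows that $U$ meets $M_{1}$ and $M_{4}$
trivially. By the second part, an involution $u\in U$ then has
$u_{1}=u_{4}=1$, and since $u\in C$ it equals $\eta$.

By Lemma~\ref{lem:abc}\eqref{it:a} and symmetry, we may assume
$M_{1}\le U$. Then $M_{4}\le U$, by part~\eqref{it:b} of that lemma if
$F_{2}$ depends on $p$, and by part~\eqref{it:a} if it does not.
Part~\eqref{it:c} gives $U=V$.
\end{proof}

We can now prove Theorem~\ref{th:prim}. Since $T\le G$, a nontrivial
block system for $G$ would consist of the cosets of a subgroup $U$, with
$1\ne U\ne V$. Then $\iota=\rho\pi$ maps the cosets of $U$ onto those of
$U\pi$, that is, $U\leftrightarrow U\pi$. By~\eqref{eq:lattice} and
Proposition~\ref{prop}, each of the $\pi$-invariant subgroups
$U\cap U\pi$ and $U(U\pi)$ is either $1$ or $V$. So
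\begin{equation}\label{eq:split}
  V=U\times U\pi.
\end{equation}
But no subgroup satisfies~\eqref{eq:split}: it would have order $N^{2}$,
so that $1\ne U\cap C\le U\cap U\pi$.

\section{O'Nan-Scott}\label{sec:ONS}

We need the classification of primitive groups in the following form.

\begin{theorem}[\cite{LPS,Gur}]\label{th:ONS}
Let $H$ be a primitive group of degree $2^{d}$, where $d$ is composite.
Then, up to a relabelling of the points, one of the following holds.
\begin{enumerate}
\item\label{aff} $H\le\AGL(d,2)$.
\item\label{wr} $H\le\Sym(k)\wr\Sym(r)$ in product action, where
  $k^{r}=2^{d}$, $k\ge5$ and $r>1$.
\item\label{alt} $H$ contains the alternating group.
\end{enumerate}
\end{theorem}

We recall from~\cite[Section~4]{CDS} how this is derived. The types of
the O'Nan-Scott theorem~\cite{LPS} whose degree is a power of the order
of a nonabelian simple group cannot occur. Apart from~\eqref{aff}
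and~\eqref{wr}, this leaves the almost simple groups. By Guralnick's
theorem~\cite{Gur}, their socle is $\Alt(2^{d})$, or $\PSL(f,q)$ with $f$
prime and $1+q+\dots+q^{f-1}=2^{d}$. In the second case parity gives
$f=2$, so $2^{d}-1=p^{e}$ for a prime $p$. Reducing modulo $4$ we see
that $e$ is odd. Then $(p^{e}+1)/(p+1)$ is an odd divisor of $2^{d}$, so
$e=1$. Hence $2^{d}-1$ is a prime, and so is $d$, contrary to
assumption.

As in~\cite{CDS}, we also use Li's description~\cite[Theorem~1.1]{Li} of
the abelian regular subgroups in case~\eqref{wr}. We will apply it to
several subgroups at once, so we include a proof of the version we need.

\begin{lemma}\label{lem:Li}
Let $k\ge3$. Every abelian regular subgroup $A$ of $\Sym(k)\wr\Sym(r)$
in product action has the form $A_{1}\times\dots\times A_{r}$, where
$A_{i}$ acts regularly on the $i$-th coordinate and fixes the others.
\end{lemma}

\begin{proof}
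The wreath product preserves the Hamming distance. As $A$ is abelian and
transitive, each element of $A$ moves all points by the same distance.
The Hamming graph is connected, so $A$ is generated by the elements for
which this distance is $1$. Since $k\ge3$, an element that permutes the
coordinates nontrivially changes some point in at least two coordinates.
Hence $A$ lies in the base group. Its projections $A_{i}$ are abelian and
transitive, thus regular, and a comparison of orders completes the
proof.
\end{proof}

By Theorem~\ref{th:prim}, Theorem~\ref{th:ONS} applies to $G$, with
$d=4w$. We exclude case~\eqref{aff} in Section~\ref{sec:affine}, and we
show in Section~\ref{sec:wreath} that in case~\eqref{wr} the core is a
translation. As $G\le\Alt(V)$, this will prove Theorem~\ref{th:main}.

Let us deduce Corollary~\ref{cor} from Theorems~\ref{th:main}
and~\ref{th:gost}. Let $S$ be the set of round functions, and $H$ the
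group generated by their $\ell$-fold products. For $s,s_{i}\in S$ we have
\begin{equation*}
  s^{-1}(s_{1}\cdots s_{\ell})s
  =(s^{\ell})^{-1}(s^{\ell-1}s_{1})(s_{2}\cdots s_{\ell}s)\in H.
\end{equation*}
So $H$ is normal in the simple group $\Span{S}$, and $H\ne1$ because
$\Order{S}>1$. For the same reason $S$ lies in no coset of a proper
normal subgroup. By the standard criterion for random walks on finite
groups, the product of $\ell$ random round functions converges to the
uniform distribution. Finally, $\Alt(V)$ is $2$-transitive, so the
probability that $\ell$ rounds of IDEA take one given nontrivial
difference to another tends to $1/(\Order{V}-1)$. All sufficiently high
powers of the transition matrix are therefore positive.

\section{The affine case}\label{sec:affine}

Here it is enough to look at the orders of elements (compare~\cite{ACS}).
The group $\AGL(4w,2)$ embeds in $\GL(4w+1,2)$. A $2$-element $g$ of the
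latter satisfies $(g-1)^{4w+1}=0$. Since $8w$ is a power of two, we get
$g^{8w}-1=(g-1)^{8w}=0$. But $T$ has elements of order $2^{w}>8w$. So no
group containing $T$ falls under case~\eqref{aff}.

\section{The product action case}\label{sec:wreath}

Suppose $G$ is as in case~\eqref{wr}. By Lemma~\ref{lem:Li}, applied to
$T$, there is a decomposition $V=U_{1}\times\dots\times U_{r}$ such that
the cosets of $U_{i}$ are the lines in the $i$-th direction of the product
structure. Being primitive, $G$ is transitive on the $r$ directions. As
$T$ fixes each of them, we can number them so that $\rho$ maps the cosets
of $U_{i}$ onto those of $U_{i+1}$, with indices modulo $r$.

Now $r>1$ divides $4w$, which is a power of two, so $r$ is even. Let $A$
and $B$ be the products of the $U_{i}$ of odd and of even index. Then
$V=A\times B$, both factors have order $N^{2}$, and $\rho$ exchanges
their coset partitions. In other words,
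\begin{equation*}
  A\leftrightarrow B\pi\quad\text{and}\quad A\pi\leftrightarrow B.
\end{equation*}
By~\eqref{eq:lattice} we have $A\cap A\pi\leftrightarrow B\cap B\pi$, so
the $\pi$-invariant subgroup $U=(A\cap A\pi)(B\cap B\pi)$ satisfies
$U\to U$. It contains $A\cap C\ne1$, and hence $U=V$ by
Proposition~\ref{prop}. Comparing orders, we find that $A$ and $B$ are
$\pi$-invariant, and consequently $A\leftrightarrow B$.

It follows that $Z=A\varphi\times B\varphi$, with $A\varphi\le A$ and
$B\varphi\le B$. A cyclic $2$-group is indecomposable, so after possibly
exchanging the names of $A$ and $B$ we have
\begin{equation*}
  Z\le A\quad\text{and}\quad B\le C.
\end{equation*}
Lemma~\ref{lem:inv} shows that $A$ contains neither $M_{1}$ nor $M_{4}$.

We now use Lemma~\ref{lem:abc} repeatedly. Since $\eta\in A$, by
part~\eqref{it:a} and symmetry we may assume $M_{1}\le B$. As
$M_{4}\not\le A$, part~\eqref{it:b} shows that $F_{2}$ is a function of
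$q$ alone. Part~\eqref{it:a} then gives $M_{4}\le B$. As
$M_{1}\not\le A$, the symmetric form of part~\eqref{it:b} shows that
$F_{1}$ is a function of $p$ alone. Moreover $B=M_{1}M_{4}$, because the
orders agree.

Thus $Z\iota$ is contained in one coset of $M_{1}M_{4}$. For
$x=(1,d,d',1)\in Z$, the middle coordinates of $x\iota$ are
\begin{equation*}
  d\oplus F_{2}(d\oplus1)\quad\text{and}\quad d'\oplus F_{1}(1\oplus d'),
\end{equation*}
and they must be independent of $x$. Each of $d$ and $d'$ runs through
$W$, so $q\oplus F_{2}(q)$ and $p\oplus F_{1}(p)$ are constant. Hence $F$
is a translation, and Theorem~\ref{th:main} is proved.

\section{The output transformation}\label{sec:output}

Because of the final factor $\pi$, Theorem~\ref{th:enc} does not follow
from the normal subgroup argument of Section~\ref{sec:ONS}. We show
instead that three consecutive key layers are enough. Take
$k_{5}=k_{6}=1$ in all rounds, so that
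\begin{equation*}
  F(p,q)=(p\boxplus q,\ p\boxplus p\boxplus q).
\end{equation*}
One of the encryption functions is $E_{0}=\rho^{\ell}\pi$. If $E$ is
obtained from $E_{0}$ by varying the $i$-th key layer only, where
$1\le i\le\ell+1$, then $EE_{0}^{-1}$ runs through
$\rho^{i-1}T\rho^{1-i}$. So the group of Theorem~\ref{th:enc}, which
consists of even permutations, contains a conjugate of
\begin{equation*}
  L=\Span{\rho^{-1}T\rho,\ T,\ \rho T\rho^{-1}}
   =\Span{\pi\iota T\iota\pi,\ T,\ \iota T\iota}.
\end{equation*}
It suffices to prove that $L=\Alt(V)$. For the present core,
Proposition~\ref{prop} can be strengthened.

\begin{proposition}\label{prop2}
If $U\ne1$, $U\pi=U$ and $U\leftrightarrow U'$ for some subgroup $U'$,
then $U=V$.
\end{proposition}

\begin{proof}
The involution of $M_{1}$ changes the parity of $p$ and fixes $q$, so it
gives $\beta\ne0$. The involution of $M_{4}$ fixes $p$ and changes the
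parity of $q$, so it gives an odd $\alpha$. By Lemma~\ref{lem:M},
\begin{equation}\label{eq:swap}
  U\cap M_{1}\ne1\ \Rightarrow\ M_{4}\le U',\qquad
  U\cap M_{4}\ne1\ \Rightarrow\ M_{1}\le U',
\end{equation}
and the same holds with $U$ and $U'$ interchanged.

Suppose $U\le C$, and apply Lemma~\ref{lem:inv} to $U'\to U$. Then $U'$
meets $M_{1}$ and $M_{4}$ trivially, and by~\eqref{eq:swap} so does $U$.
As $\Order{U'}=\Order{U}$, there is an involution $u\in U'$, and by the
same lemma $u_{1}=u_{4}=1$. But then
$\omega(x*u)=\omega(x)\oplus(u_{3},u_{2})\ne\omega(x)$, and
Lemma~\ref{lem:M} puts $M_{1}$ or $M_{4}$ inside $U$. This contradiction
shows that $U\not\le C$, so $\eta\in U$.

For $u=\eta$ we have $\beta=h$. Hence $M_{4}\le U'$, and $M_{1}\le U$
by~\eqref{eq:swap}. The involution of $M_{4}\le U'$ yields elements
$g(z)\in U$ as in~\eqref{eq:g}, with $\alpha$ odd. The quotient
$g(p)*g(p\oplus1)^{-1}$ is congruent to $(1,0,2,1)$ modulo $M_{1}$, so
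$U$ contains $(1,0,2,1)$, and thus $u=(1,0,h,1)$. For this $u$ we have
$\alpha=h$, whence $M_{1}\le U'$, and $M_{4}\le U$ by~\eqref{eq:swap}.
Lemma~\ref{lem:abc}\eqref{it:c}, applied to $U'\to U$, gives $U=V$.
\end{proof}

Suppose the cosets of $U$, with $1\ne U\ne V$, form a block system for
$L$. Its images under $\iota$ and $\pi\iota$ are invariant under $T$, and
so are coset partitions too. That is, $U\leftrightarrow U'$ and
$U\pi\leftrightarrow U''$ for suitable subgroups $U'$ and $U''$.
By~\eqref{eq:lattice} and Proposition~\ref{prop2}, each of $U\cap U\pi$
and $U(U\pi)$ is either $1$ or $V$, and we reach the impossible
equation~\eqref{eq:split} again. So $L$ is primitive.

By Section~\ref{sec:affine}, $L$ is not affine. It is generated by
abelian regular subgroups, so in case~\eqref{wr} of Theorem~\ref{th:ONS}
it would lie in the base group, by Lemma~\ref{lem:Li}, and would be
imprimitive. Hence $L=\Alt(V)$, which proves Theorem~\ref{th:enc}.

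\section{GOST}\label{sec:gost}

We turn to Theorem~\ref{th:gost}. Let $\Gamma=\Span{R_{k}:k\in X}$. No
regular subgroup is in sight this time. In its place we will use
elements of small support, both to prove primitivity and to go through
the cases of Theorem~\ref{th:ONS}.

For a function $f:X\to X$, put $(D_{k}f)(y)=f(y\boxplus k)\oplus f(y)$,
and
\begin{equation*}
  a_{f}:(x,y)\mapsto(x\oplus f(y),y),\qquad
  b_{f}:(x,y)\mapsto(x,y\oplus f(x)).
\end{equation*}
The round function $R_{k}$ is $a_{f}$, for $f(y)=\Phi(y\boxplus k)$,
followed by the exchange of the two halves. Each factor consists of
$(2^{2n}-2^{n})/2$ transpositions, so $\Gamma\le\Alt(X^{2})$.

Let $\mathcal{M}$ be the span under $\oplus$ of the functions
$D_{k}\Phi$. It is closed under shifts of the argument, and hence under
the $D_{k}$. Since $R_{k}R_{0}^{-1}=a_{D_{k}\Phi}$ and
$R_{0}^{-1}a_{f}R_{0}=b_{f}$, the group $\Gamma$ contains $a_{f}$ and
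$b_{f}$ for all $f\in\mathcal{M}$. As $\Phi$ is bijective, the value of
$D_{k}\Phi$ at any given point runs through $X$ with $k$. In particular,
$\Gamma$ is transitive.

Put $Q=2^{n-m}$. Two elements of $X$ are congruent modulo $Q$ when they
agree outside the top brick. The rotation carries the top brick to the
bits $t-m,\dots,t-1$, and $2^{t}\le Q$.

\begin{lemma}\label{lem:c}
There is $c$, with $0<c<2^{t}$, such that for every residue class
modulo $Q$ the function with value $c$ on that class, and $0$ elsewhere,
lies in $\mathcal{M}$.
\end{lemma}

\begin{proof}
For $i\ge1$, the function $D_{Q}^{i}\Phi$ lies in $\mathcal{M}$, depends
only on the top brick of its argument, and has values less than $2^{t}$.
Since $D_{k}^{2}=D_{2k}$, we have $D_{Q}^{2^{m}}=0$, whereas
$D_{Q}^{2}\Phi=D_{2Q}\Phi\ne0$, because $m\ge2$. Let $i\ge2$ be maximal
with $D_{Q}^{i}\Phi\ne0$. This function is invariant under the addition
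of $Q$, so it is a constant $c$. The function
$f=D_{Q}^{i-1}\Phi\in\mathcal{M}$ thus changes by $c$ each time the top
brick is increased by one. Hence $D_{1}f$ has value $c$ on the class of
$-1$ modulo $Q$, and $0$ elsewhere. Its shifts are the required
functions.
\end{proof}

Let $\sim$ be a $\Gamma$-invariant equivalence relation on $X^{2}$ other
than equality. We note two rules.
\begin{enumerate}
\item[(i)] If $(x,y)\sim(x\oplus d,y)$ for one $x$, then this holds for
  all $x$, and $(y,z)\sim(y,z\oplus d)$ for all $z$. To see this, apply
  the $a_{f}$, and then $R_{0}$.
\item[(ii)] If $(x,y)\sim(x',y')$ and $y\not\equiv y'\pmod Q$, then
  $(x,y)\sim(x\oplus c,y)$. Indeed, by Lemma~\ref{lem:c} some
  $a_{f}\in\Gamma$ fixes $(x',y')$ and takes $(x,y)$ to $(x\oplus c,y)$.
\end{enumerate}

There is a pair to which (ii) applies. Start from distinct points
$(x,y)\sim(x',y')$. Applying $R_{0}$ if necessary, we may assume
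$y\ne y'$. Suppose $y\equiv y'\pmod Q$. If $x\not\equiv x'\pmod Q$, apply
$R_{0}^{-1}$. Otherwise apply $R_{0}$, and note that
$0<\Phi(y)\oplus\Phi(y')<Q$.

By (ii) and (i), there is thus a $y$ with $(y,z)\sim(y,z\oplus c)$ for
all $z$. As $0<c<Q$, rule (ii) applies to each of these pairs, and gives
$(y,z)\sim(y\oplus c,z)$ for all $z$. By (i), $c$ belongs to
\begin{equation*}
  Y=\Set{d\in X:(x,y)\sim(x\oplus d,y)\text{ for all $x,y$}}.
\end{equation*}

Let $j$ be the least $2$-adic valuation of a nonzero element of $Y$,
attained at $d$, say. Then $j<t$. By (i), $(0,y)\sim(0,y\oplus d)$ for
every $y$. Write $y\oplus d=y\boxplus e$, where $e$ is an odd multiple of
$2^{j}$. Applying $R_{k}$, with $z=y\boxplus k$, and then using $d\in Y$,
we get
\begin{equation*}
  (y,\Phi(z))\sim(y\oplus d,\Phi(z\boxplus e))\sim(y,\Phi(z\boxplus e))
\end{equation*}
for all $z$. By iteration, $(y,\Phi(z))\sim(y,\Phi(z'))$ whenever
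$z\equiv z'\pmod{2^{j}}$. This holds for every $y$, so $R_{0}^{-1}$ and
(i) yield
\begin{equation}\label{eq:Y}
  \Phi(z)\oplus\Phi(z')\in Y\quad\text{whenever $z\equiv z'\pmod{2^{j}}$}.
\end{equation}

Let $J$ be the least multiple of $m$ with $J\ge j$, so that $J<j+m$ and
$J\le n-m$. In~\eqref{eq:Y} the bricks from bit $J$ upwards can be
varied freely. As the S-boxes are bijective, $Y$ contains
$2^{(i+t)\bmod n}$ for all $i$ with $J\le i<n$. If $J>n-t$, the choice
$i=J$ gives an element of valuation $J+t-n\le J-m<j$, which is
impossible. So we can take $i=n-t$, and we find $j=0$.
Now~\eqref{eq:Y} gives $Y=X$, and by (i) all points are equivalent. We
have proved that $\Gamma$ is primitive.

Finally, let $f$ be the function of Lemma~\ref{lem:c} for the class of
$0$. The permutations $a_{f}$ and $b_{f}$ neither read nor change the
top bricks of $x$ and $y$. On the pairs $(x\bmod Q,\ y\bmod Q)$, their
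supports are the two coordinate axes. Two permutations whose supports
share exactly one point have a $3$-cycle as their commutator. So
$[a_{f},b_{f}]\in\Gamma$ moves exactly $3\cdot2^{2m}$ points of $X^{2}$,
and this is less than $2^{n}$, as $n\ge2m+2$.

We apply Theorem~\ref{th:ONS}, with $d=2n$. In case~\eqref{aff}, a
nontrivial element moves at least $2^{2n-1}$ points. In case~\eqref{wr},
a nontrivial element of the base group moves at least $2k^{r-1}$ points,
and any element outside the base group moves at least $(k-1)k^{r-1}$.
Since $k^{r-1}\ge2^{n}$, neither case can occur. Therefore
$\Gamma=\Alt(X^{2})$.

\end{document}
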